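\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cR{{\cal R}}
\def\Aut{{\rm Aut}}
\def\p{{\partial}}
\def\eps{{\varepsilon}}
\def\sW{{\mathsf W}}
\def\sK{{\mathsf K}}
\def\sB{{\mathsf B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\title{On the solution of the real cut-and-join equation\\ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the cut-and-join equation of Kazarian, Lando and Natanzon genus by genus.
Outside three unstable cases, the generating function of simple real Hurwitz numbers
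of a given topological type with a given number of poles is a polynomial in tangents
and secants, with explicitly listed denominators. Nonreal critical values and
nonseparating curves are allowed. We compute the leading singularities in two regimes,
where they give numbers of ribbon graphs and open intersection numbers.
\end{abstract}

Real polynomials with prescribed simple real critical values correspond to alternating
permutations~\cite{Ar}. By Andr\'e's theorem~\cite{An}, they are therefore enumerated by
$\tan x+\sec x$. Kazarian, Lando and Natanzon~\cite{KLN} extended the problem to real
meromorphic functions on separating curves of any genus, with poles of any orders.
Their main theorem is a cut-and-join equation for the generating function.
It produces the numbers recursively, one critical value at a time, but it does not say
what replaces $\tan x+\sec x$.

For complex Hurwitz numbers the analogous question is answered by the polynomiality
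theorem~\cite{ELSV,GJV}. For a fixed genus and a fixed number of poles in the stable
range, the generating function becomes rational after the Lambert substitution.
Its leading terms are intersection numbers on the moduli space of curves~\cite{OP}.

We prove a real counterpart of this theorem. It covers all the numbers of~\cite{KLN},
refined by the number of ovals, and it needs neither of the two hypotheses made there:
critical values may be nonreal, and the curve may be nonseparating. For the numbers
of~\cite{KLN} we also give an explicit finite formula and the asymptotics for large
orders of the poles. Finally, we show that real Hurwitz numbers contain the intersection
numbers of $\psi$-classes on the moduli spaces of bordered surfaces, a connection of the
kind hoped for in~\cite{KLN}. We do not obtain a full real ELSV formula: this geometric
interpretation concerns leading terms only.

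\section{Definitions and statement of the main results}\label{sDS}

\subsection{Simple real Hurwitz numbers}

A {\it real curve\/} is a compact Riemann surface $C$ with an antiholomorphic
involution~$\tau$. Unless stated otherwise, $C/\tau$ is connected, so that $C$ is either
connected or consists of two components exchanged by~$\tau$. Define the genus $g\ge-1$
by $\chi(C)=2-2g$. The fixed locus $C^\tau$ consists of $k\le g+1$ circles, the
{\it ovals}. If $C\setminus C^\tau$ is disconnected, the curve is {\it separating}, and a
{\it framing\/} selects one component $C^f$ of this set. The ovals are then oriented as
the boundary of~$C^f$. All curves are framed until the Appendix.

A meromorphic function $f$ on $C$ is {\it real\/} if $f\circ\tau=\bar f$. It is
{\it simple\/} if each finite critical value comes from a single nondegenerate critical
point. We count two conjugate poles as one pole of {\it type\/}~$0$, whose
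{\it weight\/} is the sum of their orders. The weight of a real pole is its order. Its
type is $+$ or $-$ according to whether $f$ tends to $+\infty$ or $-\infty$ as we approach
the pole in the direction of the oval.

Fix $m$ real numbers and $r$ pairs of conjugate nonreal numbers. For
$\kappa\in\{+,-,0\}^n$ and $\mu=(\mu_1,\dots,\mu_n)$ put
$$
h_{g,k,\kappa}(\mu;m,r)=\sum_{[f]}\frac1{\#\Aut f}.
$$
The sum is over isomorphism classes of simple real functions with these finite critical
values, on framed curves of genus $g$ with $k$ ovals, having $n$ numbered poles of types
$\kappa_i$ and weights~$\mu_i$. We write
$$
d=\mu_1+\dots+\mu_n,\qquad \nu=g+n-1,
$$
and denote by $n_\R$ the number of real poles. The Riemann--Hurwitz formula reads
\begin{equation}\label{eRH}
m+2r=d-n_\R+2\nu.
\end{equation}

The {\it purely real\/} case studied in~\cite{KLN} is $r=0$. With $p^0_{2j}=q_j$ and
$\hbar=1$, the generating function of that paper is
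$$
H^{\R\circ}=\exp\sum\frac1{n!}\,h_{g,k,\kappa}(\mu;m,0)\,
p^{\kappa_1}_{\mu_1}\cdots p^{\kappa_n}_{\mu_n}\frac{u^m}{m!}.
$$
Its main theorem states that $\p H^{\R\circ}/\p u=W^+H^{\R\circ}$, where
$$
W^+=\sum_{i,j\ge1}\left(p_i^{\bar i}p^+_j\frac\p{\p p^{\bar i}_{i+j}}
+p^{\bar i}_{i+j}\frac{\p^2}{\p p_i^{\bar i}\p p^+_j}\right)
+\sum_{i\ge1}\left(ip^+_{2i}\frac{\p}{\p q_i}+q_i\frac{\p}{\p p^+_{2i}}\right)
$$
and $\bar i$ is the sign of $(-1)^i$.

\subsection{The solution in a given genus}

Introduce the generating functions
$$
F_{g,k,\kappa}=\sum_{\mu,m,r}h_{g,k,\kappa}(\mu;m,r)\,
t_1^{\mu_1}\cdots t_n^{\mu_n}\,\frac{u^m}{m!}\,\frac{s^r}{r!},
\qquad t_i=x_ie^{-sx_i^2}.
$$
By~\eqref{eRH}, they belong to $\Q[x_1,\dots,x_n][[u,s]]$. Knowing all of them at $s=0$
determines~$H^{\R\circ}$.

\begin{theorem}\label{tmain}
If $\nu\ge1$, then $F_{g,k,\kappa}$ belongs to the $\Q[u,s]$-algebra $\cR_n$ generated by
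$$
\tan ux_i,\quad \sec ux_i,\quad x_i^{\pm1},\quad\frac1{x_i^2-x_j^2},\quad
\frac1{1-2sx_i^2},\quad\frac{t_i}{t_j},\quad\frac{t_it_j}{t_i^2-t_j^2}\qquad(i\ne j).
$$
In particular, the purely real series $F_{g,k,\kappa}|_{u=1,\,s=0}$ is a polynomial in
$\tan x_i$ and $\sec x_i$, whose coefficients are rational functions with poles only at
$x_i=0$ and $x_i=\pm x_j$.
\end{theorem}

The same statement for nonseparating curves is proved in the Appendix. The unstable cases
$\nu\le0$ are $(g,n)=(-1,1),(-1,2)$, which are complex Hurwitz numbers of genus~$0$,
and $(g,n)=(0,1)$, for which see~\eqref{e01}. For $s=0$, Theorem~\ref{tgraph} below
expresses $F_{g,k,\kappa}$ as a finite sum of integrals of trigonometric polynomials.

\subsection{Leading terms}

Let ${\rm RG}_k(l_1,\dots,l_n)$ be the number of connected ribbon graphs with $k$ boundary
components and $n$ numbered vertices of valences $l_1,\dots,l_n$, with a distinguished
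corner at each vertex.

\begin{theorem}\label{tasym}
Let $\nu\ge1$, $1\le k\le g+1$ and $k\equiv g+1\pmod 2$. Fix $\kappa$ and the parities of
the $\mu_i$, even whenever $\kappa_i=0$. There is a polynomial $P$ of degree exactly $2\nu$
such that, uniformly in~$\mu$ and with $m$ given by~\eqref{eRH},
$$
\frac{h_{g,k,\kappa}(\mu;m,0)}{m!}\prod_{i:\,\kappa_i=0}\mu_i
=2^n\left(\frac2\pi\right)^{d}\Bigl(P(\mu)+O\bigl(d^{2\nu}2^{-\min\mu_i}\bigr)\Bigr).
$$
The top homogeneous part of $P$ equals
$$
\left(\frac{\pi^2-8}{\pi^4}\right)^{\nu}\sum_{l_1+\dots+l_n=2\nu}
{\rm RG}_k(l_1,\dots,l_n)\prod_{i=1}^n\frac{\mu_i^{l_i}}{l_i!}.
$$
\end{theorem}

The conditions on $k$ hold for every separating curve with real points.

The second regime arises at $u=\pi/2$, $s=1/2$, where $\cos ux$ and $1-2sx^2$ have the
common zero $x=1$. For $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N)$ and an integer
$M\ge0$, the {\it Kontsevich--Penner integral\/} is the formal Gaussian average
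$$
Z_M=\left\langle e^{\tr Y^3/6}\det(1-\Lambda^{-1}Y)^{-M}\right\rangle
$$
over Hermitian matrices $Y$ with the weight $e^{-\tr Y^2\Lambda/2}$. It is a series,
independent of~$N$, in the traces $\tr\Lambda^{-j}$. Hence
$$
\log Z_M=\sum_{\nu,n\ge1}\frac1{n!}\sum_{i_1,\dots,i_n=1}^N
\Omega^M_{\nu,n}(\lambda_{i_1},\dots,\lambda_{i_n}),
$$
where $\Omega^M_{\nu,n}$ is a symmetric homogeneous polynomial of degree $3\nu$ in the
inverses of its arguments, divisible by each of them.

By the theorems of Buryak--Tessler~\cite{BT} and Alexandrov~\cite{Al1,Al2}, summarized
in~\cite[Sec.~1]{ABT}, the difference $\log Z_1-\log Z_0$ generates the open intersection
numbers $\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^b\rangle^o_g$ of Pandharipande, Solomon
and Tessler~\cite{PST}. Here $g$ is the genus of the double, the variable of $\tau_a$ is
$(2a-1)!!\tr\Lambda^{-2a-1}$, the variable of a boundary point $\sigma$ is
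$\tr\Lambda^{-2}$, and the remaining even traces are set to zero.

\begin{theorem}\label{topen}
Let $\nu\ge1$ and $\kappa=(0,\dots,0)$. In the meromorphic functions given by
Theorem~\ref{tmain} put $u=\pi/2$, $s=1/2$, $x_i=\sqrt{1-\delta\lambda_i}$. Then
$$
\lim_{\delta\to0}\;\delta^{3\nu}\sum_{k\ge0}M^kF_{g,k,\kappa}
=\Omega^M_{\nu,n}(\lambda_1,\dots,\lambda_n).
$$
In particular, the coefficient of
$\prod_{i\le l}\lambda_i^{-2a_i-1}\prod_{i>l}\lambda_i^{-2}$ in
$\lim\delta^{3\nu}\sum_{k\ge1}F_{g,k,\kappa}$ is
$$
\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^{n-l}\rangle^o_g\;\prod_{i=1}^l(2a_i-1)!!.
$$
\end{theorem}

\section{Small genus}

\subsection{Examples}

For real polynomials, and for rational functions with one pair of conjugate poles,
the proof of Theorem~\ref{tmain} gives
\begin{equation}\label{e01}
F_{0,1,\pm}=x(\tan ux+\sec ux),\qquad F_{0,1,0}=-\log\cos ux.
\end{equation}
Put $A=\tan x+\sec x$. At $u=1$, $s=0$, the genus~$1$ analogue of Andr\'e's formula is
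\begin{align*}
F_{1,2,\pm}&=\frac{(x^2-2)A\tan x\sec x+xA^2+\tan x}{4x}\\
&=\frac{x^2}{3!}+2\frac{x^3}{4!}+16\frac{x^4}{5!}+62\frac{x^5}{6!}+\dots.
\end{align*}
For two nonreal poles in genus~$0$, Theorem~\ref{tgraph} and Eq.~\eqref{egauss} give
\begin{multline*}
F_{0,1,(0,0)}=\frac u2\,\frac{x_1\tan ux_1-x_2\tan ux_2}{x_1^2-x_2^2}
-\frac{\tan ux_1\tan ux_2}{2x_1x_2}\\
+\frac{su}{x_1^2-x_2^2}\left(\frac{x_2^2x_1\tan ux_1}{1-2sx_1^2}
-\frac{x_1^2x_2\tan ux_2}{1-2sx_2^2}\right).
\end{multline*}
The limit in Theorem~\ref{topen} is here
$\lambda_1^{-1}\lambda_2^{-2}+\lambda_1^{-2}\lambda_2^{-1}$, in agreement with
$\langle\tau_0\sigma\rangle^o_0=1$.

For $g=0$, the sum over ribbon graphs in Theorem~\ref{tasym} equals
$\mu_1\cdots\mu_n\,d^{\,n-2}$ by Cayley's formula. For one real pole and any fixed genus,
the theorem gives
$$
\sum_k\frac{h_{g,k,\pm}(d;m,0)}{m!}\sim
\frac2{g!}\left(\frac{(\pi^2-8)\,d^2}{2\pi^4}\right)^{g}\left(\frac2\pi\right)^d,
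\qquad d\to\infty.
$$

\subsection{Comparison with earlier results}

Besides~\cite{KLN}, the closest work is Natanzon's paper~\cite{N}. It gives recursions and
differential equations for unframed functions with both real and nonreal simple critical
values. Real Hurwitz numbers can also be computed tropically~\cite{MR}, by sums over
graphs whose size grows with the number of critical values. In genus~$0$, real
polynomials with simple critical values were classified by Barannikov~\cite{B}, and
rational functions with only simple real critical values were studied by Shapiro and
Vainshtein~\cite{SV}. Series built from $\tanh$ and $1/\cosh$ occur for {\em signed\/}
counts in genus~$0$, in the work of Itenberg and Zvonkine~\cite{IZ} on polynomials and its
extension by El Hilany and Rau~\cite{ER}. We know of no earlier closed description of the
series $F_{g,k,\kappa}$ with $k\ge1$ in arbitrary genus.

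The open Hurwitz numbers of~\cite{BTT} are also motivated by open intersection theory, but
they are defined differently. For the geometric meaning of $Z_M$ with $M>1$,
see~\cite{ABT,W}.

\section{A diagrammatic description}\label{sDD}

\subsection{Sheets and states}\label{sSS}

We recall the encoding of real functions by involutions from~\cite{AN}
and~\cite[Sec.~4]{KLN}, allowing nonreal critical values. In this subsection $C/\tau$ may
be disconnected.

Cut the upper half-plane along $r$ disjoint arcs joining the critical values in it
to~$\infty$. The preimage of the remaining domain consists of $d$ discs, the
{\it sheets}. A sheet is positive if it lies in $C^f$, and negative otherwise.
A {\it state\/} is a partition of the set of sheets into singletons and pairs, where the
sheets in a pair have opposite signs. We also view a state as an involution. A {\it flip\/}
splits a pair, or joins two singletons of opposite signs.

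The real critical values divide $\R$ into $m+1$ intervals. Over each of them every sheet
is glued to the conjugate of a sheet, and this defines states $\iota_0,\dots,\iota_m$.
Singletons correspond to arcs of~$C^\tau$. The monodromy $\iota_{j-1}\iota_j$ is a
transposition exactly when the two states differ by a flip. Along each of the $r$ cuts the
gluing is a transposition of two sheets of equal sign. By the Riemann existence theorem,
functions with numbered sheets correspond bijectively to such data: the signs, a sequence
of states related by $m$ flips, and $r$ transpositions.

Let $\iota_\infty$ be obtained from $\iota_m$ by applying the $r$ transpositions, in the
order in which a large half-circle from $+\infty$ to $-\infty$ meets the cuts. The pairs of
$\iota_0$ and $\iota_\infty$ link the sheets into {\it chains}, and the monodromy at
infinity is the product of these two involutions. So a chain of $\mu$ sheets corresponds to
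a pole of weight~$\mu$. The pole is nonreal if the chain is closed and real if it is open.

The two ends of an open chain are the arcs of $C^\tau$ adjacent to the pole. Along the
ovals, $f$ increases on positive sheets and decreases on negative ones. Hence:
\begin{itemize}
\item the arc entering the pole is a positive singleton of $\iota_\infty$ if the type
is~$+$, and a negative singleton of $\iota_0$ if the type is~$-$;
\item the arc leaving the pole is a positive singleton of $\iota_0$ or a negative singleton
of~$\iota_\infty$.
\end{itemize}

\subsection{Skeletons of purely real functions}

In the rest of this section $s=0$ and $u=1$. By~\eqref{eRH}, the variable $u$ can be
restored by rescaling.

Consider pairs $(v,\sigma)$, where $v\in[0,1]$ is a height and $\sigma=\pm$ is a direction,
up or down. A {\it zigzag\/} from $(v,\sigma)$ to $(v',\sigma')$ is a path in $[0,1]$ with
these initial and final heights and directions. It is determined by the heights of its
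turning points. Let $G_x(v,\sigma;v',\sigma')$ be the series in which the coefficient of
$x^j$ is the volume of the set of such zigzags with $j$ turns. Removing the last turn gives
\begin{align*}
G_x(v,\sigma;v',+)&={\bf 1}_{\sigma=+,\;v<v'}+x\int_0^{v'}G_x(v,\sigma;v'',-)\,dv'',\\
G_x(v,\sigma;v',-)&={\bf 1}_{\sigma=-,\;v>v'}+x\int_{v'}^1G_x(v,\sigma;v'',+)\,dv''.
\end{align*}
These equations have a unique power series solution, namely
\begin{equation}\label{eG}
G_x(v,\sigma;v',\sigma')=\frac1{\cos x}
\begin{cases}
\varphi_{-\sigma}(v)\,\psi_{\sigma'}(v'),&v<v',\\
\psi_{-\sigma}(v)\,\varphi_{\sigma'}(v'),&v>v',
\end{cases}
\end{equation}
where $\varphi_+(v)=\sin xv$, $\varphi_-(v)=\cos xv$, $\psi_\pm(v)=\varphi_\mp(1-v)$.
Indeed, the right-hand side has the required derivative in $v'$, the required jump at
$v'=v$, and the required zeros at $(v',\sigma')=(0,+),(1,-)$. For $\sigma\ne\sigma'$ the two
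expressions agree at $v=v'$, and the formula holds there too.

\begin{definition}
A {\it skeleton\/} of type $(g,k,\kappa)$ is a connected ribbon graph with $n$ numbered
vertices, $\nu$ numbered edges and $k$ boundary components. The two halves of each edge $e$
are marked $e^+$ and $e^-$, and each vertex with $\kappa_i\ne0$ has a distinguished corner.
\end{definition}

Skeletons are dual to the reduced diagrams mentioned in~\cite[Sec.~3.1]{KLN}. Assign heights
$0<v_e<v'_e<1$ to each edge, and put
$$
{\rm in}(e^+)=(v_e,+),\quad{\rm out}(e^+)=(v'_e,+),\quad
{\rm in}(e^-)=(v'_e,-),\quad{\rm out}(e^-)=(v_e,-).
$$
Consider a corner at the vertex $i$, between a half-edge $a$ and the next half-edge~$b$. Its
weight is $G_{x_i}({\rm out}(a);{\rm in}(b))$ unless it is distinguished. The weight of a
distinguished corner is
$$
x_i\,G_{x_i}({\rm out}(a);o_{\kappa_i})
\bigl(G_{x_i}(0,+;{\rm in}(b))+G_{x_i}(1,-;{\rm in}(b))\bigr),
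$$
where $o_+=(1,+)$ and $o_-=(0,-)$.

\begin{theorem}\label{tgraph}
For $\nu\ge1$,
$$
F_{g,k,\kappa}\big|_{u=1,\,s=0}=\frac1{\nu!}\sum_{\rm skeletons}\;
\int\limits_{0<v_e<v'_e<1}\;\prod_{\rm corners}({\rm weight})\prod_e dv_e\,dv'_e.
$$
\end{theorem}

\emph{Proof.}
The set of $m$-element subsets of $(0,1)$ has volume $1/m!$. So the left-hand side is the
volume, weighted by $\prod x_i^{\mu_i}$, of the set of functions whose finite critical values
lie in $(0,1)$.

Represent each sheet by a copy of $[0,1]$, directed up if the sheet is positive and down
otherwise. A {\it bond\/} consists of two sheets and a maximal interval over which they
form a pair. No bond occupies all of $[0,1]$, since it would form a component with $\nu=-1$.
Call a bond {\it outer\/} if it contains $0$ or $1$, and {\it inner\/} otherwise. An outer
bond accounts for one critical value, and an inner bond for two. The outer bonds are the links
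of the chains, so there are $d-n_\R$ of them. By~\eqref{eRH}, there are exactly $\nu$ inner
bonds. Number them; this removes all automorphisms and produces the factor $1/\nu!$.

Traverse each chain as follows. Move along a sheet in its direction, passing through its
inner bonds. On reaching an outer bond, turn onto the other sheet of that bond. The inner bond
$e$, with interval $[v_e,v'_e]$, is then passed once upwards and once downwards; call these
passages $e^+$ and $e^-$. The order of the passages is cyclic for a closed chain and linear for
an open one. This defines a connected ribbon graph whose vertices are the chains, with a
distinguished corner at each open chain.

Between consecutive passages the walk is a zigzag. By Sec.~\ref{sSS}, an open chain also begins
with a zigzag from $(0,+)$ or $(1,-)$ and ends with a zigzag to~$o_{\kappa_i}$. The number of
sheets in a chain is the number of turns, plus one if the chain is open.

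Conversely, take a ribbon graph with these markings, heights and zigzags, all the heights being
distinct. Cutting the walks at their turning points recovers the sheets and the bonds, and hence
the function. The ovals follow the zigzags, but on arriving at ${\rm in}(e^\pm)$ they continue
from ${\rm out}(e^\mp)$, and at a real pole they pass from the end of its chain to the beginning.
So the ovals are the boundary components of the ribbon graph. Integrating over the zigzags proves
the theorem.

\subsection{Proof of Theorem~\ref{tasym}}

Fix a skeleton and the heights. Consider the product of the weights at a vertex of valence~$l$,
as a function of its variable~$x$. The function $G_x$ is even if $\sigma=\sigma'$ and odd
otherwise. Hence the two summands at a distinguished corner have opposite parities, and we keep
the one having the parity of~$\mu_i$.

By~\eqref{eG}, the product has the form $f(x)/\cos^lx$ for a nonreal pole and
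$xf(x)/\cos^{l+1}x$ for a real one. Here $f$ is entire, and bounded on compact sets uniformly in
the heights. Move the contour of Cauchy's integral to $|x|=\pi$. The poles $\pm\pi/2$ contribute
equally, so the coefficient of $x^{\mu_i}$ is
$$
2\,(2/\pi)^{\mu_i}\bigl(p(\mu_i)+O(2^{-\mu_i})\bigr),
$$
where $p$ is a polynomial with uniformly bounded coefficients. Its term of highest possible degree is
$$
f(\pi/2)\left(\frac2\pi\right)^l\frac{\mu_i^{\,l-1}}{(l-1)!}
\qquad\mbox{or}\qquad
f(\pi/2)\left(\frac2\pi\right)^l\frac{\mu_i^{\,l}}{l!}
$$
in the nonreal and the real case, respectively. Multiply over the vertices, integrate and sum over
the skeletons. Since $\sum l_i=2\nu$, this gives the stated expansion with $\deg P\le2\nu$.

At $x=\pi/2$ we have $\psi_\pm=\varphi_\pm$. So the numerator of~\eqref{eG} equals
$\varphi_{-\sigma}(v)\varphi_{\sigma'}(v')$ for either order of $v$ and $v'$. The ends of open
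chains contribute~$1$. The integral of the product of the values $f(\pi/2)$ therefore factors over
the edges, each edge contributing
$$
\int_{0<v<v'<1}\sin^2\frac{\pi v}2\,\cos^2\frac{\pi v'}2\,dv\,dv'=\frac18-\frac1{\pi^2}.
$$
Each edge also contributes $(2/\pi)^2$, and a factor $2$ for the choice of~$e^+$. The product is
$(\pi^2-8)/\pi^4$. At a nonreal vertex we have
$\mu_i\cdot\mu_i^{l-1}/(l-1)!=l\cdot\mu_i^l/l!$, and the factor $l$ counts the choices of a
distinguished corner. This gives the top part of~$P$. It is nonzero, because the closed surface of
genus $(g+1-k)/2$ has a cell decomposition with $n$ vertices and $k$ faces. The theorem is proved.

\section{An operator description}\label{sOD}

Direct integration in Theorem~\ref{tgraph} can produce denominators that are various integer
combinations of the~$x_i$. Theorem~\ref{tmain} says that only $x_i$ and $x_i\pm x_j$ survive. We
deduce this from conservation laws for the cut-and-join operator, and treat the nonreal critical
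values by the same method. We work in matrix variables, as is done for complex Hurwitz numbers
in~\cite{MMN}.

\subsection{Cut-and-join in matrix variables}

Fix integers $N\ge1$ and $M\ge0$. A {\it label\/} is a pair $\alpha=(i,\pm)$ with $1\le i\le N$.
We put $\bar\alpha=(i,\mp)$, $x_\alpha=x_i$, $t_\alpha=t_i$. For labels of opposite signs,
introduce variables $z_{\alpha\beta}=z_{\beta\alpha}$ and derivations $w_{\alpha\beta}$ with
$$
[w_{\alpha\beta},z_{\alpha'\beta'}]
=\delta_{\alpha\alpha'}\delta_{\beta\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}.
$$
Introduce also vectors of variables $\xi_\alpha=(\xi_\alpha^1,\dots,\xi_\alpha^M)$, with gradients
$\p_\alpha$; a dot denotes the standard scalar product. For labels of equal sign put
$$
B_{\alpha\beta}=\xi_\alpha\cdot\p_\beta,\qquad
E_{\alpha\beta}=B_{\alpha\beta}+\sum_\gamma z_{\alpha\gamma}w_{\beta\gamma},
$$
$$
T_{\alpha\beta}=\sum_\gamma\bigl(\xi_\alpha\cdot\xi_\gamma\,w_{\beta\gamma}
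+z_{\alpha\gamma}\,\p_\beta\cdot\p_\gamma\bigr).
$$
Sums run over all labels for which the summands are defined. We regard $B,E,T$ as block diagonal
matrices with operator entries, and set
$$
W=\tfrac12\tr T,\qquad K=\tfrac12\tr E^2-\tfrac N2\tr E.
$$
The $E_{\alpha\beta}$ define an action of ${\mathfrak{gl}}_N\oplus{\mathfrak{gl}}_N$, and $K$ is a
Casimir operator.

In a {\it coloured state\/} each singleton has one of $M$ colours. For distinct sheets $a,b$ of
opposite signs define an operator $\sW_{ab}$ on the span of coloured states. If $\{a,b\}$ is a pair,
it splits it into two singletons of the same colour and sums over this colour. If $a,b$ are singletons
of the same colour, it joins them. Otherwise it gives zero. Put $\sW_a=\sum_b\sW_{ab}$ and
$\sW=\frac12\sum_a\sW_a$. Let $\sB_a$ be the projection onto the states in which $a$ is a singleton,
and let $\sK$ be the sum of all transpositions of sheets of equal sign.

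To a coloured state $\iota$ and a sign-preserving labelling $\phi$ of the sheets assign the monomial
$$
[\iota,\phi]=\prod_{{\rm pairs}\ \{a,b\}}z_{\phi(a)\phi(b)}
\prod_{{\rm singletons}\ a}\xi_{\phi(a)}^{c(a)},
$$
where $c(a)$ is the colour of~$a$. By the Leibniz rule, $E_{\alpha\beta}$, $B_{\alpha\beta}$,
$T_{\alpha\beta}$ send $[\iota,\phi]$ to
\begin{equation}\label{eact}
\sum_{a:\,\phi(a)=\beta}[{\mathsf X}_a\iota,\phi_{a\to\alpha}],\qquad
{\mathsf X}_a=1,\ \sB_a,\ \sW_a,\ \mbox{respectively}.
\end{equation}
Here $\phi_{a\to\alpha}$ is $\phi$ with the label of $a$ changed to~$\alpha$. It follows that
$W[\iota,\phi]=[\sW\iota,\phi]$. In $\tr E^2$, the terms acting twice on one sheet give $N\tr E$, and
the others exchange the labels of two sheets. Hence $K[\iota,\phi]=[\sK\iota,\phi]$.

Let $\eta_\alpha,\eta'_\alpha$ be further vectors of $M$ variables, and put
$$
\Psi=e^{sK}e^{uW}\Psi_0,\qquad
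\Psi_0=\exp\sum_\alpha\bigl(\tfrac12z_{\alpha\bar\alpha}+\eta_\alpha\cdot\xi_\alpha\bigr).
$$

\begin{remark}
Let $M=1$, and let $z$ be the $N\times N$ matrix $(z_{(i,+),(j,-)})$. Substitute $q_j=\tr z^j$ and
$$
p^+_{2j}=\xi_-^Tz^{j-1}\xi_+,\quad p^+_{2j+1}=\eta_+^Tz^j\xi_+,\quad
p^-_{2j+1}=\xi_-^Tz^j\eta_-,\quad p^-_{2j}=\eta_+^Tz^j\eta_-.
$$
By the chain rule, $W$ acts on functions of these expressions as~$W^+$. Thus $\Psi|_{s=0}$ is
$H^{\R\circ}$ written in matrix variables.
\end{remark}

Denote by $\widehat\Psi$ the result of substituting in $\Psi$
\begin{equation}\label{espec}
\begin{gathered}
u\mapsto\eps u,\qquad s\mapsto\eps^2s,\qquad\eta_\alpha\mapsto\eps^{1/2}\eta_\alpha,\\
z_{\alpha\beta}\mapsto\eps^{-2}t_\alpha^2\delta_{\alpha\bar\beta},\qquad
\xi_\alpha\mapsto\eps^{-1/2}t_\alpha\eta'_\alpha.
\end{gathered}
\end{equation}

\begin{proposition}\label{pext}
We have $\log\widehat\Psi=\sum_{\nu\ge-1}\eps^{2\nu}\Phi_\nu$ with $\Phi_\nu$ independent of~$\eps$.
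The series $F_{g,k,\kappa}$ is a finite $\Q$-linear combination of coefficients of monomials in
$\eta,\eta'$ in $\Phi_{g+n-1}$. These are taken for various $N$ and $M$, with the $N$ arguments chosen
from $t_1,\dots,t_n$ with repetitions.
\end{proposition}

\emph{Proof.}
Expanding the exponential gives
$$
\Psi_0=\sum_d\frac1{d!}\sum_{\iota_0,\phi}[\iota_0,\phi]
\prod_{{\rm singletons}\ a}\eta_{\phi(a)}^{c(a)}.
$$
The inner sum is over signs, coloured states and labellings of $d$ sheets such that
$\phi(b)=\overline{\phi(a)}$ for each pair $\{a,b\}$ of~$\iota_0$. The operator $K^rW^m$ performs $m$
flips and $r$ transpositions. By Sec.~\ref{sSS}, it produces all possibly disconnected functions, with a
colour on each component of $C^\tau\setminus f^{-1}(\infty)$.

After the substitution~\eqref{espec}, only the labellings whose first component $i$ is constant along
each chain survive. A chain of $\mu$ sheets contributes $t_i^\mu$. Each of its ends contributes a
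component of $\eta_{(i,\pm)}$ if it is a singleton of $\iota_0$, and of $\eta'_{(i,\pm)}$ if it is a
singleton of~$\iota_\infty$. These two states have $2n_\R$ singletons in all, so the power of $\eps$ is
$m+2r-d+n_\R$. The logarithm selects the functions with connected $C/\tau$, and for them this power
is $2\nu$ by~\eqref{eRH}.

Now let the first $n$ arguments be $t_1,\dots,t_n$, and let $t_i$ occur $N_i\ge1$ times among all the
$N=\sum N_i$ arguments. For each $i$ with $\kappa_i\ne0$ choose a colour and two variables of this colour.
The first is the component of $\eta'_{(i,+)}$ if $\kappa_i=+$, and of $\eta_{(i,-)}$ if $\kappa_i=-$. The
second is the component of either $\eta_{(i,+)}$ or $\eta'_{(i,-)}$. Take the coefficient of the product
of all these variables in $\Phi_\nu$, and sum over the choices.

The result enumerates functions with numbered real poles of the prescribed types and any number of
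nonreal poles. The colour is now constant on each oval, so a function has the weight
$$
M^k\prod_{\kappa_i\ne0}t_i^{\mu_i}\prod_{\rm nonreal\ poles}\;\sum_{j=1}^nN_jt_j^{\mu}.
$$
For a given $\nu$ there are at most $\nu+2$ poles and $\nu+1$ ovals. So the result is a polynomial of
bounded degree in $M,N_1,\dots,N_n$. Its coefficient of $M^k\prod_{\kappa_i=0}N_i$ is $F_{g,k,\kappa}$,
and interpolation completes the proof.

\subsection{Conservation laws and a normal form}

\begin{proposition}\label{pcons}
The operator $W$ commutes with $\tr(E^jT)$ for every $j\ge0$.
\end{proposition}

\emph{Proof.}
Flips of disjoint pairs of sheets commute. Hence
$$
[\sW,\sW_a]=[\sW-\sW_a,\sW_a]=\sum_{a',b}[\sW_{a'b},\sW_{ab}],
$$
where $a,a',b$ are distinct, $a'$ has the sign of $a$, and $b$ has the opposite sign. The product
$\sW_{a'b}\sW_{ab}$ vanishes on a state unless $\{a,b\}$ is a pair and $a'$ is a singleton. In that case
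it acts as the transposition $(aa')$. Sum over $b$, and treat the opposite product in the same way. This gives
$$
[\sW,\sW_a]=\sum_{a'}(aa')\bigl((1-\sB_a)\sB_{a'}-\sB_a(1-\sB_{a'})\bigr)
=\sum_{a'}(aa')(\sB_{a'}-\sB_a)=[\sB_a,\sK].
$$
By~\eqref{eact}, we obtain $[W,T_{\alpha\beta}]=[B_{\alpha\beta},K]$. Both $W$ and $K$ commute with all
$E_{\alpha\beta}$, so
$$
[W,\tr(E^jT)]=[\tr(E^jB),K].
$$
The entries of $B$, like those of $E$, transform under commutators with the $E_{\alpha\beta}$ by the adjoint
representation. Therefore $\tr(E^jB)$ commutes with all $E_{\alpha\beta}$, and hence with~$K$. The
proposition follows.

\medskip
The next statement is an algebraic form of a classical principle: first integrals remove the small divisors
from the Birkhoff normal form. See Vey~\cite{V} and Ito~\cite{I}, and~\cite{PS} for a quantum version.

Let $R\supset\Q$ be an integral domain and $\cA$ a torsion-free associative $R$-algebra. Let
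$I_1,\dots,I_N\in\cA$ be commuting elements such that
$$
\cA=\bigoplus_{p\in\Z^N}\cA_p,\qquad\cA_p=\{A\mid[I_i,A]=p_iA\mbox{ for all }i\}.
$$

\begin{proposition}\label{pnf}
Let $H=H_0+O(\eps)\in\cA[[\eps]]$ with $H_0=\sum\theta_iI_i+D$. Assume that the $\theta_i\in R$ are linearly
independent over $\Q$, that $D\in\cA_0$, and that $\ad D$ is locally nilpotent. Suppose that $H$ commutes
with elements $J_i=I_i+O(\eps)$, $i=1,\dots,N$. Then
$$
e^{uH}=U\,V(u)\,e^{uH_0}\,U^{-1}
$$
for some $U\in1+\eps\cA[[\eps]]$ and $V(u)\in1+\eps\cA[u][[\eps]]$.
\end{proposition}

\emph{Proof.}
On $\cA_p$ we have $\ad H_0=\sum p_i\theta_i+\ad D$, which is injective for $p\ne0$. Write $A^{l,p}$ for the
component in $\cA_p$ of the coefficient of $\eps^l$ in~$A$.

Suppose that all coefficients of $H$ of order less than $l$ lie in~$\cA_0$. The same then holds for
each~$J_i$. Otherwise, by $[H,J_i]=0$, a component of nonzero weight of the lowest order would commute
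with~$H_0$. In order $l$ and weight $p\ne0$, the same equation now reads
$$
[H_0,J_i^{l,p}]=p_iH^{l,p}.
$$
For each $p\ne0$ choose $i$ with $p_i\ne0$, and let $S$ be the finite sum of the elements $J_i^{l,p}/p_i$.
The coefficients of $e^{\eps^lS}He^{-\eps^lS}$ lie in $\cA_0$ up to order $l$ inclusive. We conjugate the
$J_i$ in the same way and continue. Only divisions by integers occur.

In the limit, $U^{-1}HU=H_0+\eps H_1$ with $H_1\in\cA_0[[\eps]]$. The series
$V(u)=e^{u(H_0+\eps H_1)}e^{-uH_0}$ satisfies
$$
\frac{dV}{du}=\eps V\,e^{u\ad H_0}(H_1)=\eps V\,e^{u\ad D}(H_1),\qquad V(0)=1.
$$
Since $\ad D$ is locally nilpotent, each coefficient of $V$ in $\eps$ is a polynomial in~$u$. The
proposition is proved.

\subsection{Proof of Theorem~\ref{tmain}}\label{sP}

Put $y_i=x_i^2$ and $R=\Q(\sqrt{-1})[x_i^{\pm1},(y_i-y_j)^{-1}]$, where $1\le i\ne j\le N$. By Hermite
interpolation, there are polynomials $P_i$ over $R$ with
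$$
P_i(y_j)=\delta_{ij},\qquad P_i'(y_j)=0.
$$
Make the change of variables
$z_{\alpha\beta}=\eps^{-2}y_\alpha\delta_{\alpha\bar\beta}+\eps^{-1}\zeta_{\alpha\beta}$, replace $\xi$ by
$\eps^{-1/2}\xi$, and divide all functions by $\exp(\frac12\sum z_{\alpha\bar\alpha})$. Then $w_{\alpha\beta}$
becomes $\delta_{\alpha\bar\beta}+\eps\omega_{\alpha\beta}$, where $\omega$ is related to $\zeta$ as $w$ is
to~$z$. Let $\cA$ be the Weyl algebra over $R$ generated by $\zeta,\omega,\xi,\p$. With
$y={\rm diag}(y_\alpha)$, we have in $\cA[\eps]$
\begin{gather*}
\eps^2E=y+\eps\cE,\qquad\cE_{\alpha\beta}=\ell_{\alpha\beta}+O(\eps),\qquad
\ell_{\alpha\beta}=\zeta_{\alpha\bar\beta}+y_\alpha\omega_{\bar\alpha\beta},\\
\eps T_{\alpha\beta}=\xi_\alpha\cdot\xi_{\bar\beta}+y_\alpha\,\p_{\bar\alpha}\cdot\p_\beta+O(\eps).
\end{gather*}
After the rescaling of $\eta$ in~\eqref{espec}, the initial function is
$e^{\eta\xi}=\exp\sum\eta_\alpha\cdot\xi_\alpha$. All operator exponentials below are formal series in $u$
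and~$s$.

\medskip
{\bf I. Real critical values.}

Apply Proposition~\ref{pnf} to $H=\eps W$, with $D=0$, $\theta_i=-\sqrt{-1}\,x_i$ and
$$
I_i=\frac{\sqrt{-1}}{2x_i}\sum_\alpha P_i(y_\alpha)
\bigl(\xi_\alpha\cdot\xi_{\bar\alpha}+y_\alpha\,\p_\alpha\cdot\p_{\bar\alpha}\bigr),\qquad
J_i=\frac{\sqrt{-1}}{2x_i}\tr\bigl(P_i(\eps^2E)\,\eps T\bigr).
$$
The $J_i$ commute with $H$ by Proposition~\ref{pcons}. The algebra $\cA$ is generated by $\zeta$, $\omega$ and
the components of $\xi_\alpha\pm\sqrt{-1}\,x_\alpha\p_{\bar\alpha}$. These are eigenvectors of every $\ad I_i$,
with eigenvalues $0$ or $\pm1$. So all the hypotheses hold.

Differentiation in $u$ shows that $e^{uH_0}e^{\eta\xi}$ equals
\begin{multline}\label{eGamma}
\Gamma=\prod_\alpha(\sec ux_\alpha)^{M/2}
\exp\sum_\alpha\Bigl(\frac{\tan ux_\alpha}{2x_\alpha}\,\xi_\alpha\cdot\xi_{\bar\alpha}\\
+\sec ux_\alpha\;\eta_\alpha\cdot\xi_\alpha
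+\frac{x_\alpha\tan ux_\alpha}2\,\eta_\alpha\cdot\eta_{\bar\alpha}\Bigr).
\end{multline}
Let ${\cal P}$ be the ring of polynomials in $\zeta,\xi,\eta$ over $\cR_N[\sqrt{-1}]$. The operator $e^{uH_0}$
commutes with $\zeta$, $\eta$ and $\p/\p\eta$. Hence it maps ${\cal P}e^{\eta\xi}$ into ${\cal P}\Gamma$. Both
spaces are stable under~$\cA$. Therefore
\begin{equation}\label{estep1}
e^{u\eps W}e^{\eta\xi}\in\bigl(1+\eps{\cal P}[[\eps]]\bigr)\Gamma.
\end{equation}

{\bf II. Nonreal critical values.}

We have $\eps^2K=K_0+L+H'$, where
$$
K_0=-\sum_\alpha\Bigl(\frac{y_\alpha^2}{2\eps^2}+\frac{Ny_\alpha}2\Bigr),\qquad
L=\sum_\alpha y_\alpha E_{\alpha\alpha},\qquad
H'=\frac12\tr\cE^2-\frac{N\eps}2\tr\cE.
$$
The three summands commute, and $H'_0=\frac12\sum\ell_{\alpha\beta}\ell_{\beta\alpha}$. We check the hypotheses
of Proposition~\ref{pnf} for~$H'$. A direct computation gives
$$
[\ell_{\alpha\beta},\ell_{\alpha'\beta'}]=(y_\alpha-y_\beta)\,\delta_{\alpha\beta'}\delta_{\beta\alpha'}.
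$$
Write $H'_0=\sum y_iI'_i+D$ with
$$
I'_i=\frac12\sum_{\alpha\ne\beta}\frac{P_i(y_\alpha)-P_i(y_\beta)}{y_\alpha-y_\beta}\,
\ell_{\alpha\beta}\ell_{\beta\alpha},\qquad D=\frac12\sum_\alpha\ell_{\alpha\alpha}^2.
$$
Then $[I'_i,\ell_{\alpha\beta}]=(P_i(y_\beta)-P_i(y_\alpha))\ell_{\alpha\beta}$, and these eigenvalues are
integers. The commutator form on the span of the $\ell_{\alpha\beta}$ with $\alpha\ne\beta$ is invertible
over~$R$. So the $R$-span of the generators of $\cA$ is the direct sum of this span and its orthogonal
complement, and the $I'_i$ commute with the complement. This gives the weight decomposition, in which the
$I'_i$ and $D$ have weight~$0$. Since $(\ad D)^2$ kills the generators, $\ad D$ is locally nilpotent.

Let $Q_i$ be a primitive of $P_i$, and put
$$
J'_i=\eps^{-2}\Bigl(\tr Q_i(y+\eps\cE)-\tr Q_i(y)-\eps\sum_\alpha P_i(y_\alpha)\cE_{\alpha\alpha}\Bigr)\in\cA[\eps].
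$$
Both $J'_i$ and $H'$ are linear combinations of constants, Casimir operators and the $E_{\alpha\alpha}$, so they
commute. In terms of divided differences,
$$
J'_i=\sum_{\alpha,\beta}Q_i[y_\alpha,y_\beta,y_\alpha]\,\ell_{\alpha\beta}\ell_{\beta\alpha}+O(\eps).
$$
Since $Q_i[a,b,a]+Q_i[b,a,b]=P_i[a,b]$ and $P'_i(y_\alpha)=0$, the leading term is $I'_i$ plus a constant, which
we subtract. Thus Proposition~\ref{pnf} applies to $e^{sH'}$.

It remains to describe $e^{sH'_0}$. By the weight decomposition, conjugation by this operator sends each
generator to a linear combination of generators over $R[s,e^{s(y_i-y_j)}]$. This ring lies in $\cR_N[\sqrt{-1}]$,
because $e^{sy_i}=x_i/t_i$. More explicitly,
$$
[H'_0,\omega_{\alpha\beta}]=-\ell_{\bar\beta\alpha}-\ell_{\bar\alpha\beta},\qquad
[H'_0,\ell_{\alpha\beta}]=(y_\beta-y_\alpha)\ell_{\alpha\beta}.
$$
So, with $\Delta=y_\alpha-y_\beta$,
$$
e^{sH'_0}\omega_{\alpha\beta}e^{-sH'_0}
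=\frac{y_\alpha e^{-s\Delta}-y_\beta e^{s\Delta}}{\Delta}\,\omega_{\alpha\beta}
-\frac{e^{s\Delta}-e^{-s\Delta}}{\Delta}\,\zeta_{\bar\alpha\bar\beta}.
$$
For $\Delta=0$ the two fractions are to be read as $1-2sy_\alpha$ and $2s$. For $\Delta\ne0$ the first one equals
$x_\alpha x_\beta(t_\alpha/t_\beta-t_\beta/t_\alpha)/\Delta$. In both cases the coefficient of
$\omega_{\alpha\beta}$ is invertible in~$\cR_N$.

The displayed operator annihilates $\Gamma'=e^{sH'_0}1$, which is a function of $\zeta$ alone. Hence
$\omega_{\alpha\beta}\Gamma'\in\cR_N\zeta_{\bar\alpha\bar\beta}\Gamma'$, and ${\cal P}\Gamma\Gamma'$ is stable
under~$\cA$. Since $H'_0$ does not involve $\xi$ or $\p$, it follows that $e^{sH'_0}$ maps ${\cal P}\Gamma$ into
${\cal P}\Gamma\Gamma'$. Together with~\eqref{estep1}, this gives
\begin{equation}\label{estep2}
e^{sH'}e^{u\eps W}e^{\eta\xi}\in\bigl(1+\eps{\cal P}[[\eps]]\bigr)\Gamma\Gamma'.
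\end{equation}

{\bf III. Specialization.}

On functions of the original variables, $e^{sL}$ acts by the substitution
$z_{\alpha\beta}\mapsto e^{s(y_\alpha+y_\beta)}z_{\alpha\beta}$, $\xi_\alpha\mapsto e^{sy_\alpha}\xi_\alpha$. We
have $t_\alpha e^{sy_\alpha}=x_\alpha$. So applying $e^{sL}$ and evaluating at the point~\eqref{espec} amounts to
setting $\zeta=0$, $\xi_\alpha=x_\alpha\eta'_\alpha$ in the new variables. By~\eqref{estep2},
\begin{equation}\label{elog}
\log\widehat\Psi=sK_0+\sum_\alpha\frac{y_\alpha}{2\eps^2}
+\log(\Gamma\Gamma')\big|_{\zeta=0,\;\xi=x\eta'}+\sum_{l\ge1}\eps^lA_l,
\end{equation}
with $A_l\in\cR_N[\sqrt{-1}][\eta,\eta']$. Only the last sum contains positive powers of~$\eps$. The series
$\Phi_\nu$ has rational coefficients, so $\Phi_\nu\in\cR_N[\eta,\eta']$ for $\nu\ge1$.

To apply Proposition~\ref{pext}, we must be able to make arguments equal. Let $F\in\cR_N\cap\Q[x][[u,s]]$. We claim
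that $F|_{x_N=x_1}\in\cR_{N-1}$. Put
$$
S=(x_N^2-x_1^2)\Bigl(\frac{t_N}{t_1}-\frac{t_1}{t_N}\Bigr)
=4(1-2sx_1^2)(x_N-x_1)^2+O\bigl((x_N-x_1)^3\bigr).
$$
For some $j$, the product $S^jF$ is a polynomial in those generators of $\cR_N$ that are regular at $x_N=x_1$. The
ring of such polynomials is stable under $\p/\p x_N$ and restricts into $\cR_{N-1}$. Differentiate $2j$ times and put
$x_N=x_1$. We obtain $(1-2sx_1^2)^jF|_{x_N=x_1}\in\cR_{N-1}$, which proves the claim. This completes the proof of
Theorem~\ref{tmain}.

In order $\eps^0$, the only summand of~\eqref{elog} that depends on $M$, $\eta$ or $\eta'$ is $\log\Gamma$.
Thus~\eqref{eGamma} gives~\eqref{e01}.

\subsection{Proof of Theorem~\ref{topen}}

Put $\eta=\eta'=0$, $\hbar=\eps^2$ and $X_i=t_i^2$. The operator $K$ preserves the degree in $\xi$, so we may put
$\xi=0$ before applying it. Only closed chains remain, and $e^{uW}\Psi_0$ becomes a series in the traces of powers of
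the matrix $z=(z_{(i,+),(j,-)})$. By~\eqref{elog},
$$
\widehat\Psi\big|_{s=0}=\exp\Bigl(\frac1\hbar\sum_iX_i+\sum_{\nu\ge1}\hbar^\nu\Phi^0_\nu(X)\Bigr)
\prod_i\sec^M\bigl(u\sqrt{X_i}\bigr),
$$
where $\Phi^0_\nu=\Phi_\nu|_{s=0}$. By Theorem~\ref{tgraph}, $\Phi^0_\nu$ is a finite sum of entire functions divided
by products of $2\nu$ factors $\cos u\sqrt{X_i}$.

The Schur polynomial $s_\rho(z)$ lies in the component $V_\rho\otimes V_\rho$ of the
${\mathfrak{gl}}_N\oplus{\mathfrak{gl}}_N$-module $\C[z]$. So it is an eigenvector of $K$ with the eigenvalue
$\sum_i\bigl((\rho_i-i+\frac12)^2-(i-\frac12)^2\bigr)$. Put
$$
\Theta(X)=\prod_{i<j}(X_i-X_j)\prod_iX_i^{1/2-N}.
$$
Then $\Theta s_\rho=\det(X_j^{\rho_i-i+1/2})$. Hence, up to an additive constant, $K$ acts on symmetric functions as
$\Theta^{-1}\sum_i(X_i\,\p/\p X_i)^2\,\Theta$.

The operator $\exp(s\hbar(X\,\p/\p X)^2)$ replaces $X$ by $Xe^\vartheta$ and averages over a centred Gaussian variable
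$\vartheta$ of variance $2s\hbar$. For $X=ye^{-2sy}$ and $\vartheta=2sy+\theta$ we have $Xe^\vartheta=ye^\theta$ and
$$
-\frac{\vartheta^2}{4s}+Xe^\vartheta=y-sy^2-\frac{1-2sy}{4s}\,\theta^2+y\sum_{j\ge3}\frac{\theta^j}{j!}.
$$
The shift and the variance are $O(s)$, so this completion of the square is valid for formal series in~$s$. Discard the
factors that contribute only to $\Phi_{-1}$ and $\Phi_0$. We obtain
\begin{multline}\label{egauss}
\exp\sum_{\nu\ge1}\hbar^\nu\Phi_\nu=\Biggl\langle\frac{\Theta(ye^\theta)}{\Theta(y)}
\prod_i\left(\frac{\cos ux_i}{\cos(ux_ie^{\theta_i/2})}\right)^{M}\\
\times\exp\Bigl(\sum_i\frac{y_i}\hbar\sum_{j\ge3}\frac{\theta_i^j}{j!}
+\sum_{\nu\ge1}\hbar^\nu\Phi^0_\nu(ye^\theta)\Bigr)\Biggr\rangle,
\end{multline}
where the $\theta_i$ are independent centred Gaussian variables of variances $2s\hbar/(1-2sy_i)$.

The right-hand side is $1+O(\hbar)$, and each of its coefficients in $\hbar$ is a finite sum. After multiplication by
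$\prod_{i<j}(y_i-y_j)$, each coefficient is antisymmetric in $y$ and holomorphic on the domain where all $\cos ux_i$ and
$1-2sy_i$ are nonzero. So $\Phi_\nu$ is holomorphic on this connected domain, diagonals included. The linear relations of
Proposition~\ref{pext} persist there by analytic continuation.

Now put $u=\pi/2$, $s=1/2$, $y_i=1-\delta\lambda_i$. Replace $\hbar$ by $\delta^3\hbar$ and $\theta_i$ by
$\delta\theta_i$. The variances become $\hbar/\lambda_i$, and
$$
y_ie^{\delta\theta_i}=1-\delta(\lambda_i-\theta_i)+O(\delta^2).
$$
A derivative of order $j$ of $\Phi^0_\nu$ is $O(\delta^{-2\nu-j})$, and it enters~\eqref{egauss} with the factor
$\delta^{3\nu+j}$. So all the terms containing some $\Phi^0_\nu$ tend to zero. Coefficientwise in $\hbar$, the right-hand
side of~\eqref{egauss} therefore tends to
$$
\Biggl\langle\prod_{i<j}\frac{(\lambda_i-\theta_i)-(\lambda_j-\theta_j)}{\lambda_i-\lambda_j}
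\prod_i\frac{e^{\theta_i^3/6\hbar}}{(1-\theta_i/\lambda_i)^{M}}\Biggr\rangle
=\frac{\det\bigl(\lambda_i^M\langle(\lambda_i-\theta_i)^{j-1-M}e^{\theta_i^3/6\hbar}\rangle\bigr)}
{\det(\lambda_i^{j-1})}.
$$
At $\hbar=1$ this is the standard determinantal form of $Z_M$, see~\cite[Secs.~1 and~3]{Al1}. The coefficient of
$\hbar^\nu$ is its homogeneous part of degree $-3\nu$.

The antisymmetric numerators converge locally uniformly on $(\C\setminus\{0\})^N$. By Cauchy's formula, so do their
quotients by the Vandermonde determinant. Taking the logarithm, we get
$$
\lim_{\delta\to0}\delta^{3\nu}\Phi_\nu
=\sum_{n}\frac1{n!}\sum_{i_1,\dots,i_n}\Omega^M_{\nu,n}(\lambda_{i_1},\dots,\lambda_{i_n}),
$$
even when some arguments coincide. Repeat the $i$th argument $N_i$ times and extract the coefficient of $N_1\cdots N_n$ by
interpolation, as in Proposition~\ref{pext}. This proves the first assertion of the theorem. The second follows by
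subtracting the case $M=0$ from the case $M=1$.

\section*{Appendix}

On a curve without a framing, a real pole is of one of three kinds: $f$ tends to $+\infty$ on two, one or none of the
adjacent real arcs. Define $F^{\rm ns}_{g,k,\kappa}$ as in Sec.~\ref{sDS}, using nonseparating curves of genus $g$ with
$k\ge0$ ovals. Now $\kappa_i$ either says that the $i$th pole is nonreal or specifies its kind.

\medskip
\noindent{\bf Theorem A.} {\it If $g+n-1\ge1$, then $F^{\rm ns}_{g,k,\kappa}\in\cR_n$.}

\medskip
\emph{Proof.}
First count functions on all real curves with connected $C/\tau$, without framings. They are encoded as in
Sec.~\ref{sSS} with the signs omitted: any two sheets may be paired or transposed. Accordingly, take the labels
$\alpha=1,\dots,N$, put $\bar\alpha=\alpha$, and drop all conditions on signs. Then $z$ is a symmetric matrix,
$w_{\alpha\alpha}=2\,\p/\p z_{\alpha\alpha}$, and the $E_{\alpha\beta}$ define an action of ${\mathfrak{gl}}_N$.

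With these conventions, the definitions of $W$, $K$, $\widehat\Psi$, Eq.~\eqref{eact}, Proposition~\ref{pcons} and all the
formulas of Sec.~\ref{sP} hold as written. In the proof of Proposition~\ref{pext}, the two variables chosen for a real pole
become $(\eta'^{\,c}_i)^2$, $\eta'^{\,c}_i\eta^c_i$ or $(\eta^c_i)^2$, according to its kind. Hence the unframed generating
function belongs to~$\cR_n$.

A separating curve has two framings. So the contribution of separating curves is half the sum of the corresponding framed
series. A real pole of the first kind has type $+$ and even order, one of the third kind has type $-$ and even order, and one
of the second kind has either type and odd order. The framed series in question are therefore obtained from those of
Theorem~\ref{tmain} by taking even or odd parts in the~$x_i$. They lie in $\cR_n$, which is stable under $x_i\mapsto-x_i$.
Subtracting their contribution proves the theorem.

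\begin{thebibliography}{99}

\bibitem{Al1} A.~Alexandrov, {\it Open intersection numbers, matrix models and MKP hierarchy}, J.~High Energy Phys. (2015);
arXiv:1410.1820.

\bibitem{Al2} A.~Alexandrov, {\it Open intersection numbers, Kontsevich--Penner model and cut-and-join operators}, J.~High
Energy Phys. (2015); arXiv:1412.3772.

\bibitem{ABT} A.~Alexandrov, A.~Buryak, R.~Tessler, {\it Refined open intersection numbers and the Kontsevich--Penner matrix
model}, J.~High Energy Phys. (2017); arXiv:1702.02319.

\bibitem{AN} A.~Alexeevski, S.~Natanzon, {\it Noncommutative two-dimensional topological field theories and Hurwitz numbers
for real algebraic curves}, Selecta Math. 12 (2006).

\bibitem{An} D.~Andr\'e, {\it Sur les permutations altern\'ees}, J.~Math. Pures Appl. 7 (1881).

\bibitem{Ar} V.~Arnold, {\it The calculus of snakes and the combinatorics of Bernoulli, Euler and Springer numbers of Coxeter
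groups}, Russian Math. Surveys 47 (1992).

\bibitem{B} S.~Barannikov, {\it On the space of real polynomials without multiple critical values}, Funct. Anal. Appl. 26 (1992).

\bibitem{BT} A.~Buryak, R.~Tessler, {\it Matrix models and a proof of the open analog of Witten's conjecture}, Comm. Math.
Phys. 353 (2017); arXiv:1501.07888.

\bibitem{BTT} A.~Buryak, R.~Tessler, M.~Troshkin, {\it Open Hurwitz numbers and the mKP hierarchy}, preprint, 2025.

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, {\it Hurwitz numbers and intersections on moduli spaces of
curves}, Invent. Math. 146 (2001).

\bibitem{ER} B.~El Hilany, J.~Rau, {\it Signed counts of real simple rational functions}, arXiv:1712.05639.

\bibitem{GJV} I.~Goulden, D.~Jackson, R.~Vakil, {\it The Gromov--Witten potential of a point, Hurwitz numbers, and Hodge
integrals}, Proc. London Math. Soc. 83 (2001).

\bibitem{IZ} I.~Itenberg, D.~Zvonkine, {\it Hurwitz numbers for real polynomials}, Comment. Math. Helv. 93 (2018).

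\bibitem{I} H.~Ito, {\it Convergence of Birkhoff normal forms for integrable systems}, Comment. Math. Helv. 64 (1989).

\bibitem{KLN} M.~Kazarian, S.~Lando, S.~Natanzon, {\it On framed simple purely real Hurwitz numbers}, arXiv:1809.04340.

\bibitem{MR} H.~Markwig, J.~Rau, {\it Tropical real Hurwitz numbers}, arXiv:1412.4235.

\bibitem{MMN} A.~Mironov, A.~Morozov, S.~Natanzon, {\it Complete set of cut-and-join operators in Hurwitz--Kontsevich theory},
arXiv:0904.4227.

\bibitem{N} S.~Natanzon, {\it Disk single Hurwitz numbers}, arXiv:0804.0242.

\bibitem{OP} A.~Okounkov, R.~Pandharipande, {\it Gromov--Witten theory, Hurwitz numbers, and matrix models}, Proc. Sympos. Pure
Math. 80 (2009).

\bibitem{PST} R.~Pandharipande, J.~Solomon, R.~Tessler, {\it Intersection theory on moduli of disks, open KdV and Virasoro},
arXiv:1409.2191.

\bibitem{PS} T.~Paul, L.~Stolovitch, {\it Quantum singular complete integrability}, arXiv:1402.2957.

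\bibitem{SV} B.~Shapiro, A.~Vainshtein, {\it Counting real rational functions with all real critical values}, Mosc. Math. J. 3 (2003).

\bibitem{V} J.~Vey, {\it Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. 100 (1978).

\bibitem{W} G.~Wang, {\it The identification of the extended refined open partition function and the Kontsevich--Penner matrix
model}, arXiv:2511.16919.

\end{thebibliography}

\end{document}
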